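\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\gr}{gr}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fQ}{\mathfrak Q}
\newcommand{\cP}{\mathcal P}

\begin{document}
\title{Epsilon multiplicity for nonreduced graded algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Ulrich and Validashti attached a relative $\varepsilon$-multiplicity, defined by a limsup, to an inclusion of standard graded algebras over a Noetherian local ring. Das proved that it is a limit for reduced algebras over an excellent ring. We show that it is always a limit when the residue field has characteristic zero, and that this fails in every positive characteristic, already over a discrete valuation ring. In arbitrary characteristic we obtain the limit, over any Noetherian local ring, whenever the larger algebra is generically flat over the smaller one.
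\end{abstract}
\maketitle

\section{Introduction}
In this paper we ask whether the relative $\varepsilon$-multiplicity of graded algebras remains a limit when nilpotent elements are allowed. The answer depends on the characteristic. We begin with the definition of Ulrich and Validashti \cite{UV}.

Let $R$ be a Noetherian local ring with maximal ideal $m_R$. By a \emph{pair} over $R$ we mean a graded inclusion $A\subset B$ of standard graded $R$-algebras with $A_0=B_0=R$ and $\dim B\geq1$. Put
$$\lambda(n)=l_R\left(H^0_{m_R}(B_n/A_n)\right),\qquad
\varepsilon(A\mid B)=\limsup_{n\to\infty}\frac{(\dim B-1)!}{n^{\dim B-1}}\,\lambda(n).$$
Cutkosky proved that this is a limit in the cases coming from ideals and modules over analytically unramified rings \cite{C1,C2}. For general pairs, Das obtained the following result.

\begin{theorem*}[\cite{D1}]
If $R$ is excellent, $B$ is reduced, and either $R$ is a field or no minimal prime of $B$ contains $m_R$, then $\varepsilon(A\mid B)$ is a limit.
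\end{theorem*}

He later treated nonstandard gradings, still for reduced algebras \cite{D2}. For ideals, that is, for the pairs $R[It]\subset R[t]$, the hypothesis on $R$ was weakened by Landsittel \cite{L} and recently removed by Cutkosky \cite{C3}. Our main theorem is the following.

\begin{theorem*}[Theorem \ref{main}]
Let $A\subset B$ be a pair over a Noetherian local ring $R$, and put $\hat A=A\otimes_R\hat R$. Then $\varepsilon(A\mid B)$ is a finite limit in each of the following cases:
\begin{itemize}
\item[(i)] $R/m_R$ has characteristic zero;
\item[(ii)] $B_P$ is flat over $A_P$ for every prime $P$ of $A$ with $\dim A/P=\dim B$;
\item[(iii)] $P\hat A_P$ is principal for every prime $P$ of $\hat A$ with $\dim\hat A/P=\dim B$.
\end{itemize}
\end{theorem*}

Case (i) imposes no condition on the pair. Case (ii) contains the theorem of Das stated above and Cutkosky's theorem for ideals. In view of these results one might expect a limit for every pair, but this is false.

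\begin{theorem*}[Theorem \ref{counter}]
For every prime $p$ there is a pair over $\mathbb F_p[t]_{(t)}$ with $\dim B=3$ such that
$$\lambda(n)=\tfrac56n^2+\tfrac13(n-q)(2q-n)+O(n)$$
whenever $q$ is a power of $p$ and $q<n\leq2q$. In particular $\varepsilon(A\mid B)$ is not a limit. There is also a pair for which it is not a limit over every Noetherian local ring $R$ with $\dim R/pR\geq1$.
\end{theorem*}

In the first example the generic local ring of $A$ is $K[u,v]/(u,v)^2$ for a field $K$. This has the least length that (iii) leaves possible. The two theorems determine the rings $R$ over which every pair has a limit (Corollary \ref{class}), with one exception that we cannot settle: rings of dimension one in which $p$ is a parameter, such as $\mathbb Z_p$.

To prove (i) we express $\sum_{i<n}\lambda(i)$ through colengths of sums of powers of ideals. These sums need not form graded families, and we study them without Okounkov bodies. We make their coefficients constant, replace power series by polynomials, and reduce modulo primes. The first step adapts Steinmetz's device for moving targets in Nevanlinna theory \cite{St}, together with a version of a tiling lemma of Bachner \cite[Lemma 4.2]{Ba}. The last step uses a Frobenius estimate of the kind familiar from Hilbert--Kunz theory \cite{Mo}; see \cite{To} for a related use of Frobenius in characteristic zero. The proof of (ii) and (iii) extends the strategy of \cite{C3}. The counterexample rests on the dependence of the syzygies of $X^a,Y^a,(X+Y)^a$ on the characteristic, which is known from the work of Han and Monsky \cite{HM}.

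\section{Limits over a power series ring}
Let $k$ be a field, $d\geq1$ and $T=k[[t_1,\ldots,t_d]]$, with maximal ideal $\ft$, fraction field $F$ and $\ft$-adic order $\ord$. For a finite $T$-module $E$ put $\chi_N(E)=l_T(E/\ft^NE)$. If $E$ has rank $r$, then $\chi_N(E)=rN^d/d!+O(N^{d-1})$. For a function $\mu(n)=O(n^d)$, let $\mu^+$ and $\mu^-$ be the limsup and the liminf of $\mu(n)/n^d$. They do not change if we shift $n$ by a constant or add $O(n^{d-1})$ to $\mu$.

\begin{lemma}\label{basic}
Let $\theta\colon E'\to E$ be a map of finite $T$-modules, and let $M'\subset E'$ and $M\subset E$ be submodules with $\theta(M')\subset M+\ft^NE$. Then
$$\chi_N(E/M)\leq\chi_N(E'/M')+\chi_N(\coker\theta).$$
If $E$ has $e$ generators and $0\neq\delta\in T$ kills $\coker\theta$, the last term is at most $e\ord(\delta)N^{d-1}$.
\end{lemma}
\begin{proof}
The cokernel of $E'/(M'+\ft^NE')\to E/(M+\ft^NE)$ is a quotient of $\coker\theta\otimes T/\ft^N$. Moreover $\chi_N(T/\delta T)$ is the number of monomials with degree in $[N-\ord\delta,N)$.
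\end{proof}

A \emph{system} consists of a monic $h\in T[y]$ with discriminant $\Delta\neq0$, ideals $\fa_1,\ldots,\fa_r$ of $D=T[y]/(h)$, vectors $w_1,\ldots,w_r\in D^e$, and an integer $b\geq1$. We write $q=\deg h$, $\omega=\ord\Delta$ and
$$M_n=\sum_{i=1}^r\fa_i^nw_i,\qquad \mu(n)=\chi_{bn}(D^e/M_n).$$
The function $\mu$ is nondecreasing and is $O(n^d)$. The system is \emph{constant} if all $w_i$ lie in $k^e$. We prove that $\mu^+=\mu^-$ in three stages.

\begin{proposition}\label{poly}
Suppose that $\operatorname{char}k=0$, that the system is constant, and that $h$ and generators of the $\fa_i$ are given by elements of $k[t_1,\ldots,t_d,y]$. Then $\mu^+=\mu^-$.
\end{proposition}
\begin{proof}
Fix $m\geq1$. Let $Z\subset k$ be a finitely generated ring containing the coefficients of all the data. The data define finite $Z$-modules $Q_n$ with $Q_n\otimes_Zk=D^e/(M_n+\ft^{bn}D^e)$. After inverting an element of $Z$, we may assume that $Q_m$ is free and that some term of degree $\omega$ in $\Delta$ has a unit coefficient. A homomorphism $Z\to\mathbb F_p$ then gives a constant system over $\mathbb F_p$ with the same $\omega$. Its function $\mu_p$ satisfies $\mu_p(m)=\mu(m)$ and $\mu_p(n)\geq\mu(n)$ for all $n$.

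In this paragraph we work with the system over $\mathbb F_p$. The Frobenius $\varphi$ of $T$ is free of rank $p^d$, so $\varphi^*$ multiplies lengths by $p^d$. Consider
$$\theta\colon\varphi^*D\to D,\qquad c\otimes f\mapsto cf^p.$$
Let $y_\alpha$ be the roots of $h$. In the bases given by the powers of $y$, $\det\theta$ is the quotient of the Vandermonde determinants of the $y_\alpha^p$ and of the $y_\alpha$. Its square is $\Delta^{p-1}$, which therefore kills $\coker\theta$. Since $w_i\in\mathbb F_p^e$, the map $\theta^{\oplus e}$ sends $\varphi^*(M_m+\ft^{bm}D^e)$ into $M_{pm}+\ft^{bpm}D^e$. Lemma \ref{basic} gives
$$\mu_p(pm)\leq p^d\mu_p(m)+eqp\omega(bpm)^{d-1}.$$

Thus, whenever $Z$ maps to $\mathbb F_p$,
\begin{equation}\label{frob}
\frac{\mu(pm)}{(pm)^d}\leq\frac{\mu(m)}{m^d}+\frac{eq\omega b^{d-1}}{m}.
\end{equation}
By the Nullstellensatz $Z$ maps to a number field. All but finitely many primes of degree one of that field give maps $Z\to\mathbb F_p$. By Landau's prime ideal theorem \cite{La}, the number of its primes of norm at most $X$ is asymptotic to $X/\log X$, and only $O(\sqrt X)$ of them have degree greater than one. So for every $\epsilon>0$ and all large $n$, (\ref{frob}) holds for some $p$ with $n\leq pm\leq(1+\epsilon)n$. As $\mu$ is nondecreasing, $\mu^+$ is at most the right side of (\ref{frob}). Now take the liminf over $m$.
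\end{proof}

\begin{proposition}\label{const}
If $\operatorname{char}k=0$, then $\mu^+=\mu^-$ for every constant system.
\end{proposition}
\begin{proof}
Fix an integer $J>\max(b,q\omega)$. Represent generators of the $\fa_i$ in $T[y]$, and truncate the coefficients of these generators and of $h$ modulo $\ft^J$. We obtain a monic $\tilde h$, the ring $\tilde D=T[\tilde y]/(\tilde h(\tilde y))$, and ideals $\tilde\fa_i$. With the same $w_i$ and $b$, they define a function $\tilde\mu$. Put
$$\mathcal C=D\otimes_T\tilde D,\qquad g(y,\tilde y)=\frac{h(y)-h(\tilde y)}{y-\tilde y},\qquad
\mathfrak d=(y-\tilde y)\mathcal C+\ft^J\mathcal C.$$
In $\mathcal C$ we have $(y-\tilde y)g=\tilde h(\tilde y)-h(\tilde y)$, so $g\mathfrak d\subset\ft^J\mathcal C$. Also $\fa_i\mathcal C+\mathfrak d=\tilde\fa_i\mathcal C+\mathfrak d$. For $j=\lceil bn/J\rceil$ it follows that
$$g^j\fa_i^{n+j}\mathcal C\subset g^j(\tilde\fa_i^n\mathcal C+\mathfrak d^j)\subset\tilde\fa_i^n\mathcal C+\ft^{bn}\mathcal C.$$
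So the $T$-linear map $\theta\colon D\to\tilde D$, $f\mapsto\operatorname{Tr}_{\mathcal C/\tilde D}(g^jf)$, sends $\fa_i^{n+j}$ into $\tilde\fa_i^n+\ft^{bn}\tilde D$.

We claim that $\ord\det\theta=j\omega$. Extend $\ord$ to a valuation $v$ of an algebraic closure of $F$. The roots $y_\alpha$ of $h$ have $v(y_\alpha)\geq0$ and $\sum_\alpha v(h'(y_\alpha))=\omega$. Hence $v(y_\alpha-y_\beta)\leq\omega$ for $\alpha\neq\beta$. Since $v(\tilde h(y_\alpha))\geq J>q\omega$, there is a root $\tilde y_\alpha$ of $\tilde h$ with $v(y_\alpha-\tilde y_\alpha)>\omega$. Then $v(\tilde y_\alpha-\tilde y_\beta)=v(y_\alpha-y_\beta)$. Thus $\tilde h$ has distinct roots, and the two Vandermonde determinants have the same value. Now
$$\theta(f)(\tilde y_\beta)=\sum_\alpha g(y_\alpha,\tilde y_\beta)^jf(y_\alpha).$$
Comparing with $g(y_\alpha,y_\beta)$, we see that $v(g(y_\alpha,\tilde y_\beta))$ equals $v(h'(y_\alpha))$ for $\alpha=\beta$ and exceeds $\omega$ otherwise. So the diagonal term of $\det(g(y_\alpha,\tilde y_\beta)^j)$ has value $j\omega$, and all other terms have greater value. This proves the claim.

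The same statements hold for $\tilde D\to D$, $f\mapsto\operatorname{Tr}_{\mathcal C/D}(g^jf)$. Because the $w_i$ are constant, Lemma \ref{basic} applied to these maps on each coordinate gives
$$\tilde\mu(n)\leq\mu(n+j)+eqj\omega(bn)^{d-1},\qquad
\mu(n)\leq\tilde\mu(n+j)+eqj\omega(bn)^{d-1}.$$
The integers $n+j$ have gaps at most $2$, and $\mu$ is nondecreasing. With $\kappa=(1+b/J)^d$ and $\gamma=eq\omega b^d$ we obtain
$$\tilde\mu^-\leq\kappa\mu^-+\gamma/J,\qquad \mu^+\leq\kappa\tilde\mu^++\gamma/J.$$
By Proposition \ref{poly}, $\tilde\mu^+=\tilde\mu^-$. Let $J\to\infty$.
\end{proof}

The next lemma is a version of \cite[Lemma 4.2]{Ba}. We give a direct proof.

\begin{lemma}\label{tile}
Let $K$ be an infinite field, let $\mathcal L\subset K[[z_1,\ldots,z_d]]$ be a subspace of finite dimension $u>0$, and let $\epsilon>0$. For large $s$ there are $v_1,\ldots,v_a$ in $\Pi=K[[z]]/(z)^s$ such that the map $\mathcal L^{\oplus a}\to\Pi$, $(\xi_j)\mapsto\sum\xi_jv_j$, is injective and $au\geq(1-\epsilon)\dim\Pi$.
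\end{lemma}
\begin{proof}
For some $c$, the space $\mathcal L$ embeds in $K[[z]]/(z)^{c+1}$. So, over any extension of $K$, a nonzero $\xi\in\mathcal L$ has order at most $c$, and its kernel on $\Pi$ has dimension at most $cs^{d-1}$. Let $Z\subset\Pi$ be a subspace with $\dim Z+cs^{d-1}+u\leq\dim\Pi$. The closed set
$$\{([\xi],v)\in\mathbb P(\mathcal L)\times\Pi\mid \xi v\in Z\}$$
has dimension at most $u-1+\dim Z+cs^{d-1}<\dim\Pi$. Some $K$-point $v$ of $\Pi$ lies outside its projection, and then $\xi\mapsto\xi v$ embeds $\mathcal L$ in $\Pi/Z$. Starting with $Z=0$, we can repeat this until $au>\dim\Pi-cs^{d-1}-u$. Since $\dim\Pi\geq s^d/d!$, the lemma follows.
\end{proof}

\begin{proposition}\label{moving}
If $k$ is algebraically closed of characteristic zero and $h$ is irreducible, then $\mu^+=\mu^-$.
\end{proposition}
\begin{proof}
Let $K$ be the fraction field of $D$. The derivations $\partial_i=\partial/\partial t_i$ extend to $K$ and define a ring homomorphism
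$$\tau\colon K\to K[[z_1,\ldots,z_d]],\qquad \tau(f)=\sum_\alpha\frac{\partial^\alpha f}{\alpha!}z^\alpha .$$
An element of $K$ killed by all $\partial_i$ lies in $k$, because its minimal polynomial over $F$ has coefficients in $k$. It follows that $\tau$ takes $k$-independent elements $f_j$ to $K$-independent ones. Indeed, take a shortest relation $\sum c_j\tau(f_j)=0$, normalized so that one $c_j$ is $1$. Differentiating the equations $\sum_jc_j\partial^\alpha f_j=0$ gives the shorter relations $\sum(\partial_ic_j)\tau(f_j)=0$. So all $c_j$ lie in $k$, a contradiction.

Fix $\epsilon>0$. Let $L_1\subset D$ be the $k$-span of $1$ and the entries of the $w_i$. The dimensions of the powers of $L_1$ grow at most polynomially. Hence there are consecutive powers $L'\subset L$ with $\dim L'\geq(1-\epsilon)\dim L$. Note that $L'w_i\subset L^{\oplus e}$. Apply Lemma \ref{tile} to $\mathcal L=K\tau(L)\cong K\otimes_kL$, obtaining $s$, $\Pi$ and $v_1,\ldots,v_a$. Put $\nu=\dim_K\Pi$.

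Let $\cP\subset\Pi$ be the subring generated by $T$, the $z_i$, $y$ and $\tau(y)$. The ring $T[z]/(z)^s$ is spanned by the monomials $z^\alpha$ both over $T$ and over $\tau(T)$, and $y$ and $\tau(y)$ are integral over it. Thus $\cP$ is a finite module of rank $\nu$ both over $D$ and over $\tau(D)$. Define
\begin{align*}
X(n)&=\dim_k\cP^e\Big/\Big(\sum_i\tau(\fa_i)^n\cP\,\tau(w_i)+\tau(\ft)^{bn}\cP^e\Big),\\
Y(n)&=\dim_k\cP^e\Big/\Big(\sum_i\fa_i^n\cP\,\tau(w_i)+\ft^{bn}\cP^e\Big).
\end{align*}
There are $\tau(D)$-linear maps in both directions between $\cP$ and $\tau(D)^\nu$ with torsion cokernels. So Lemma \ref{basic} gives $X(n)=\nu\mu(n)+O(n^{d-1})$. For any ideal $\fa$ of $D$, the ideals $\fa\cP$ and $\tau(\fa)\cP$ agree modulo $\cP\cap(z)\Pi$, whose $s$th power is zero. Hence $X(n)\leq Y(n+s)$ and $Y(n)\leq X(n+s)$, and therefore
\begin{equation}\label{XY}
Y^+=\nu\mu^+,\qquad Y^-=\nu\mu^-.
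\end{equation}

From now on $D$ acts on $\cP$ through the inclusion. After clearing denominators we may assume that all $v_j$ lie in $\cP$. Put $E'=D\otimes_k(L^{\oplus e})^{\oplus a}$. The $D$-linear map
$$\theta\colon E'\to\cP^e,\qquad f\otimes(\xi_1,\ldots,\xi_a)\mapsto f\sum_jv_j\tau(\xi_j)$$
is injective, and its cokernel has rank at most $e\epsilon\nu$ over $D$. Let
$$M_n'=\sum_i\fa_i^n\otimes_k(L'w_i)^{\oplus a},\qquad \mu'(n)=\chi_{bn}(E'/M_n').$$
After choosing $k$-bases, $\mu'$ is the function of a constant system. By Proposition \ref{const}, $\mu'(n)/n^d$ converges. We have $\theta(M'_n)=\sum_i\fa_i^n\cP'\tau(w_i)$, where $\cP'=\sum_jD\tau(L')v_j$ has rank at least $(1-2\epsilon)\nu$. Lemma \ref{basic} gives
$$Y(n)\leq\mu'(n)+e\epsilon\nu q(bn)^d+O(n^{d-1}).$$

For the reverse inequality, choose a $T$-linear map $\pi\colon\cP^e\to E'$ such that $\pi\theta$ is multiplication by a nonzero element of $T$. Choose also $0\neq\delta\in T$ and a $D$-submodule $\cP''\subset\cP$ of rank at most $2\epsilon\nu$ with $\delta\cP\subset\cP'+\cP''$. Applying Lemma \ref{basic} to $\pi$ and then to multiplication by $\delta$, we get
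\begin{align*}
\mu'(n)&\leq\chi_{bn}\big(\cP^e/\theta(M_n')\big)+O(n^{d-1})\\
&\leq\chi_{bn}\Big(\cP^e\Big/\Big(\theta(M'_n)+\sum_i\cP''\tau(w_i)\Big)\Big)+r\chi_{bn}(\cP'')+O(n^{d-1})\\
&\leq Y(n)+2r\epsilon\nu q(bn)^d+O(n^{d-1}).
\end{align*}
By (\ref{XY}), $\mu^+-\mu^-\leq(e+2r)qb^d\epsilon$. Let $\epsilon\to0$.
\end{proof}

\begin{theorem}\label{key}
Suppose that $\operatorname{char}k=0$. Let $U$ be a module-finite $T$-algebra, $\fa\subset U$ an ideal, $\phi\colon U\to E$ a map of finite $T$-modules, and $b\geq1$ an integer. Then
$$\lim_{n\to\infty}\frac{\chi_{bn}\big(E/\phi(\fa^n)\big)}{n^d}$$
exists.
\end{theorem}
\begin{proof}
The flat extension $T\to\bar k[[t_1,\ldots,t_d]]$ preserves lengths, so we may assume $k=\bar k$. If $E$ has rank $e$, there are maps in both directions between $E$ and $T^e$ whose composites are multiplication by a nonzero element of $T$. By Lemma \ref{basic} we may assume $E=T^e$.

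Choose a finite extension $K$ of $F$ such that $U\otimes_TK$ is a product of local algebras with residue field $K$. Let $\sigma_j\colon U\to K$ be the resulting homomorphisms. Write $K=F(y)$ with $y$ integral over $T$. Then $D=T[y]$ is defined by a monic irreducible polynomial $h$. Choose $0\neq g\in T$ with $g\sigma_j(U)\subset D$ for all $j$.

For a submodule $M\subset T^e$, multiplication by $g^n$ identifies the image of $M$ modulo $\ft^{bn}$ with the image of $g^nM$ modulo $\ft^{(b+\ord g)n}$. So replacing $\fa$ by $g\fa$ and $b$ by $b+\ord g$ changes our function by a polynomial of degree at most $d$. We may thus assume that each $\fa_j=\sigma_j(\fa)D$ is an ideal of $D$.

Extend $\phi$ to a $K$-linear map $U\otimes_TK\to K^e$. Let $\bar U$ be the image of $U\otimes_TD$ in $U\otimes_TK$, and put $N_n=\phi(\fa^n\bar U)\subset D^e$. Then
$$\chi_{bn}(D^e/N_n)=\deg(h)\,\chi_{bn}\big(T^e/\phi(\fa^n)\big).$$
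Let $U_j$ be the projection of $\bar U$ to the $j$th factor, and choose $0\neq\delta\in T$ with $\delta\prod_jU_j\subset\bar U$. The ideals $\fa U_j$ and $\fa_jU_j$ agree modulo the nilradical of $U_j$. So for some $s$ and all $n$,
$$\fa^{n+s}U_j\subset\fa_j^nU_j,\qquad \fa_j^{n+s}U_j\subset\fa^nU_j.$$
The modules $M_n=\sum_j\fa_j^n\phi(\delta U_j)$ come from a system, and they satisfy $M_{n+s}\subset N_n$ and $\delta N_{n+s}\subset M_n$. The theorem follows from Lemma \ref{basic} and Proposition \ref{moving}.
\end{proof}

\section{Limits for graded algebras over a local ring}
We use two known results. The first is an immediate consequence of Swanson's theorem on the linear growth of primary decompositions. The second is \cite[Theorem 4.1]{CL}, applied to the families $I_n\cap\mathfrak n^{bn}\subset I_n$ and $I_m^i\cap\mathfrak n^{bmi}\subset I_m^i$.

\begin{theorem}[\cite{Sw}, Theorem 3.4]\label{swanson}
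For ideals $I$ and $\mathfrak m$ of a Noetherian ring there is an integer $c\geq1$ such that $(I^n:\mathfrak m^\infty)\cap\mathfrak m^{cn}\subset I^n$ for all $n$.
\end{theorem}

\begin{theorem}[\cite{CL}]\label{approx}
Let $(S,\mathfrak n)$ be an analytically unramified local ring of dimension $e>0$, let $\{I_n\}$ be a descending graded family of ideals, and let $b\geq1$. Then the following limits exist and are equal:
$$\lim_{n\to\infty}\frac{l_S(I_n/I_n\cap\mathfrak n^{bn})}{n^e}
=\lim_{m\to\infty}\lim_{i\to\infty}\frac{l_S(I_m^i/I_m^i\cap\mathfrak n^{bmi})}{(mi)^e}.$$
\end{theorem}

\begin{lemma}\label{tauber}
Let $f$ be an eventually nondecreasing function and $d\geq1$. If $n^{-d}\sum_{i<n}f(i)$ converges, then so does $f(n)/n^{d-1}$.
\end{lemma}
\begin{proof}
Let $L$ be the first limit and $j=\lfloor\epsilon n\rfloor$, where $0<\epsilon<1$. For large $n$, $f(n)$ lies between the averages of $f$ on $[n-j,n)$ and on $[n,n+j)$. Divided by $n^{d-1}$, these tend to $L(1-(1-\epsilon)^d)/\epsilon$ and $L((1+\epsilon)^d-1)/\epsilon$. Let $\epsilon\to0$.
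\end{proof}

\begin{lemma}\label{dim}
Let $A\subset B$ be a pair over a complete local ring. Then $\dim A\leq\dim B$. If $P$ is a prime of $A$ with $\dim A/P=\dim B$, then $B_P$ is a finite $A_P$-module.
\end{lemma}
\begin{proof}
Let $Q$ be a minimal prime of $B$. The dimension formula at the homogeneous maximal ideals gives
$$\dim B/Q=\dim A/(Q\cap A)+\operatorname{tr.deg}_{A/(Q\cap A)}B/Q.$$
Every minimal prime of $A$ is the contraction of some such $Q$, which proves the inequality. If $\dim A/P=\dim B$, then $P$ is minimal and the transcendence degree is zero for every $Q$ over $P$. So $B_P$ is a zero-dimensional algebra of finite type over the Artinian ring $A_P$.
\end{proof}

Until Theorem \ref{main}, we fix a pair with $H^0_{m_R}(B)=0$ and write
$$I=A_1B,\qquad E_n=B_n/A_n,\qquad A'=A:_Bm_R^\infty,\qquad \Lambda(n)=\sum_{i<n}\lambda(i).$$
Since $I^n\cap B_n=A_n$, Theorem \ref{swanson} gives $c\geq1$ such that, for all $n$,
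\begin{equation}\label{lin}
H^0_{m_R}(E_n)\cap m_R^{cn}E_n=0,\qquad\text{and hence}\qquad m_R^{cn}A'_n\subset A_n.
\end{equation}
The sets $\Ass_RB$ and $\Ass_R\gr_IB$ are finite, and the second contains every $\Ass_RE_n$. Call $x\in m_R$ \emph{general} if it lies in no member of these sets other than $m_R$. Such an $x$ is a nonzerodivisor on $B$, and $H^0_{(x)}(E_n)=H^0_{m_R}(E_n)$. Thus $A'=B\cap A_x$ inside $B_x$.

\begin{lemma}\label{mono}
The function $\lambda$ is eventually nondecreasing.
\end{lemma}
\begin{proof}
Passing to $R[z]_{m_RR[z]}$, we may assume that the residue field is infinite. Let $x$ be general. Choose $a\in A_1$ outside those associated primes of $A/xA$ that do not contain $A_+$. For some $n_0$, multiplication by $a$ is injective on $(A/xA)_n$ for $n\geq n_0$. As $x$ is a nonzerodivisor of degree zero, it is then injective on $(A_x/A)_n$ for $n\geq n_0$. So it embeds $A'_n/A_n$ in $A'_{n+1}/A_{n+1}$.
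\end{proof}

\begin{lemma}\label{AR}
Let $x$ be general. There is an integer $\kappa$ such that, for all $i,a\geq1$ and $j\geq0$,
$$x^aE_i\cap m_R^{j+\kappa(i+a)}E_i\subset x^am_R^jE_i.$$
\end{lemma}
\begin{proof}
Let $\mathcal R=B[Iu^{-1},u]$ be the extended Rees algebra and $\mathfrak m=m_R\mathcal R$. Since $\mathcal R/u\mathcal R=\gr_IB$, the sequence $u,x$ is regular at every prime that contains it and does not contain $\mathfrak m$. Put $\mathfrak s=(u,x):\mathfrak m^\infty$. By the Artin--Rees lemma there is $\kappa$ with $\mathfrak s\cap\mathfrak m^{j+\kappa}\subset\mathfrak m^j(u,x)$ for all $j$.

Let $\mathfrak b=(u^i,x^a)$ and $z\in\mathfrak b\cap\mathfrak m^{j+\kappa(i+a)}$. We show by induction that
$$z\in\mathfrak m^j\mathfrak b+\mathfrak m^{j+\kappa(i+a-s)}(u,x)^s\qquad(0\leq s\leq i+a).$$
This is clear for $s=0$. Given it for some $s<i+a$, write
$$z\equiv\sum z_{\alpha\beta}u^\alpha x^\beta\pmod{\mathfrak m^j\mathfrak b},\qquad z_{\alpha\beta}\in\mathfrak m^{j+\kappa(i+a-s)},$$
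where the sum is over $\alpha+\beta=s$ with $\alpha<i$ and $\beta<a$. The ideal $(u^{\alpha+1},x^{\beta+1})$ contains $\mathfrak b$ and all the other monomials of degree $s$, so it contains $z_{\alpha\beta}u^\alpha x^\beta$. Wherever $u,x$ is regular, this forces $z_{\alpha\beta}\in(u,x)$. Hence $z_{\alpha\beta}\in\mathfrak s$, and the choice of $\kappa$ completes the inductive step.

For $s=i+a$ we get $z\in\mathfrak m^j\mathfrak b$. In degree zero with respect to $u$, this says that
$$(I^i+x^aB)\cap m_R^{j+\kappa(i+a)}B\subset m_R^j(I^i+x^aB).$$
The lemma is obtained by taking the part of degree $i$ in $B$.
\end{proof}

\begin{proposition}\label{charzero}
Suppose that $R$ is complete of residue characteristic zero and that $d\geq\dim B$. Then $\Lambda(n)/n^d$ converges.
\end{proposition}
\begin{proof}
\emph{Step 1: a formula for $\Lambda$.} Let $x$ be general and $c$ as in (\ref{lin}). Put $a=cn$, and let $E$ be $E_i$ or $B_i$, where $i<n$. Then $H=H^0_{m_R}(E)$ equals $0:_Ex^a$ and meets $m_R^aE$ trivially. Therefore
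$$l_R(H)=l_R(E/m_R^aE)-l_R(x^aE/x^am_R^aE).$$
There is $b\geq c$, independent of $i$ and $n$, with $x^aE\cap m_R^{bn}E\subset x^am_R^aE$. For $E_i$ this is Lemma \ref{AR}. For $B_i$ it is Theorem \ref{swanson} applied to $x^cm_R^cB$. With $\fc_1=m_R^c$, $\fc_2=x^cR$ and $\fc_3=x^cm_R^c$, it follows that
$$l_R(H)=l_R\frac{E}{(\fc_1^n+m_R^{bn})E}+l_R\frac{E}{(\fc_2^n+m_R^{bn})E}-l_R\frac{E}{(\fc_3^n+m_R^{bn})E}.$$
For $E=B_i$ the left side is zero. Subtracting this case from the case $E=E_i$ and summing over $i<n$, we obtain $\Lambda=\Phi_{\fc_3}-\Phi_{\fc_1}-\Phi_{\fc_2}$, where
$$\Phi_\fc(n)=l_R\left(\frac{A}{A\cap\big((\fc^n+m_R^{bn})B+B_{\geq n}\big)}\right).$$
It suffices to show that $\Phi_\fc(n)/n^d$ converges for every ideal $\fc$ of $R$.

\emph{Step 2: passage to a finite algebra.} Let $\fM=m_RA+A_+$. Consider the following finite $A$-submodules of $B$:
$$J=A+AB_1,\quad J_1=\fc J,\quad J_2=m_R^bJ,\quad J_3=AB_1,\quad L_n=J_1^n+J_2^n+J_3^n.$$
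We have $J^n=B_{<n}\oplus AB_n$ and $L_n=(\fc^n+m_R^{bn})B_{<n}\oplus AB_n$. Consequently
\begin{equation}\label{Ln}
A\cap L_n=A\cap BL_n,\qquad \Phi_\fc(n)=l_R(A/A\cap L_n),\qquad \fM^{(b+1)n}J^n\subset L_n.
\end{equation}
If $\dim A<d$, then $\Phi_\fc(n)=O(n^{d-1})$. So by Lemma \ref{dim} we may assume $\dim A=\dim B=d$.

Let $S$ be the $\fM$-adic completion of $A$ and let $W=B\otimes_AS$. Extend $J$, the $J_i$ and $L_n$ to $S$-submodules of $W$, keeping their names. By flatness, (\ref{Ln}) holds with $S$ and $W$ in place of $A$ and $B$. By Cohen's structure theorem, $S$ is finite over a subring $T=k[[t_1,\ldots,t_d]]$, where $k$ is a coefficient field. Lengths over $S$ and over $T$ agree. The primes of $S$ that meet $T$ in zero contract to primes $P$ of $A$ with $\dim A/P=d$. So Lemma \ref{dim} shows that $\Omega=W\otimes_TF$ is finite over $F$.

Denote images in $\Omega$ by bars. Choose $0\neq g\in T$ such that $g\bar J$ is integral over $T$. Then $U=\bar S[g\bar J]\subset\bar W$ is a module-finite $T$-algebra. Let $K_n\subset S$ be the preimage of $U\bar L_n$. The kernel of $W\to\Omega$ is a finitely generated ideal, so some $0\neq\delta\in T$ kills it. Then
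$$\delta K_n\subset S\cap WL_n=S\cap L_n\subset K_n.$$
By Lemma \ref{basic}, $\Phi_\fc(n)=l_T(S/K_n)+O(n^{d-1})$.

\emph{Step 3: application of Theorem \ref{key}.} Consider the ideals $\fa_0=g\bar JU$, $\fa_i=g\bar J_iU$ and $\mathfrak A_n=\fa_1^n+\fa_2^n+\fa_3^n$ of $U$. Multiplication by $g^n$ gives $S/K_n\cong(g^n\bar S+\mathfrak A_n)/\mathfrak A_n$, and
$$(\ft^{b+1}\fa_0)^n\subset\mathfrak A_n\subset g^n\bar S+\mathfrak A_n\subset\fa_0^n.$$
Theorem \ref{swanson}, applied to $\ft^{b+1}\fa_0$, gives $b'$ with $\fa_0^n\cap\ft^{b'n}U\subset\mathfrak A_n$ for all $n$. Hence
$$l_T(S/K_n)=\chi_{b'n}(U/\mathfrak A_n)-\chi_{b'n}\big(U/(g^n\bar S+\mathfrak A_n)\big).$$
Let $s_1,\ldots,s_r$ generate $\bar S$ over $T$. Apply Theorem \ref{key} to the algebra $U^3\times T^r$, its ideal $\fa_1\times\fa_2\times\fa_3\times gT\times\cdots\times gT$, and the map
$$(u_1,u_2,u_3,c_1,\ldots,c_r)\mapsto u_1+u_2+u_3+\sum c_js_j\in U.$$
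It shows that the second term, divided by $n^d$, converges. Omitting the factor $T^r$ gives the same for the first term.
\end{proof}

We turn to arbitrary characteristic. Let $C$ be a standard graded domain of dimension $e$ over a complete local domain $R$, and let $0\neq x\in m_R$. Call a graded $C$-module $G$ with $C\subset G\subset C_x$ \emph{tame} if, for some $c\geq1$, we have $m_R^{c(i+1)}G_i\subset C_i$ for all $i$. Put $\Lambda_G(n)=\sum_{i<n}l_R(G_i/C_i)$.

\begin{lemma}\label{tame}
Let $G$ and $G'$ be tame.
\begin{itemize}
\item[(a)] $\Lambda_G(n)=O(n^e)$.
\item[(b)] If $\delta G\subset G'$ for a nonzero homogeneous $\delta\in C$, then $\Lambda_G(n)\leq\Lambda_{G'}(n)+O(n^{e-1})$.
\item[(c)] If $G$ is a ring, then $v(G)=\lim\Lambda_G(n)/n^e$ exists. It is the supremum of $v(H)$ over the finitely generated graded $C$-subalgebras $H\subset G$.
\end{itemize}
\end{lemma}
\begin{proof}
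Use the same $c$ for $G$ and $G'$. Put $\fM=m_RC+C_+$ and $I_n(G)=C\cap x^{cn}G$. In degree $i<n$ this ideal equals $x^{cn}G_i$, which lies in $x^{cn}C:m_R^\infty$. Also $\fM^{bn}\cap C_i\subset m_R^{(b-1)n}C$ for $i<n$. By Theorem \ref{swanson} for $x^cC$, we can therefore choose $b$ so that $I_n(G)\cap\fM^{bn}\subset x^{cn}C$ in degrees less than $n$, and likewise for $G'$. With $\mathfrak q_n=\fM^{bn}+C_{\geq n}$ we get
$$\Lambda_G(n)=l_R\big(C/(I_n(C)+\mathfrak q_n)\big)-l_R\big(C/(I_n(G)+\mathfrak q_n)\big).$$
This proves (a). In (b) we have $\delta I_n(G)\subset I_n(G')$. So the colength for $G'$ exceeds that for $G$ by at most $l_R(C/(\delta C+\fM^{bn}))=O(n^{e-1})$.

For (c), put $I_n'(G)=I_n(G)\cap C_{\geq n}$ and $\rho_n(\mathfrak b)=l_R(\mathfrak b/\mathfrak b\cap\fM^{bn})$. Computing degree by degree gives
$$\Lambda_G(n)=\rho_n(I_n(G))-\rho_n(I'_n(G))-\rho_n(I_n(C))+\rho_n(I'_n(C)).$$
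All four are descending graded families. The ring $C_\fM$ is an excellent domain, hence analytically unramified. So $v(G)$ exists by Theorem \ref{approx}, and so does each $v(H)\leq v(G)$.

Given $m$, there is a finitely generated $H$ with $I_m(H)=I_m(G)$. Then $I_m(G)^i\subset I_{mi}(H)\subset I_{mi}(G)$ for all $i$, and likewise for $I'$. By the equality in Theorem \ref{approx}, these $v(H)$ tend to $v(G)$ as $m\to\infty$.
\end{proof}

\begin{proposition}\label{flat}
Suppose that $R$ is complete and $d\geq\dim A$. Assume that for each prime $P$ of $A$ with $\dim A/P=d$, either $B_P$ is flat over $A_P$ or $PA_P$ is principal. Then $\Lambda(n)/n^d$ converges.
\end{proposition}
\begin{proof}
Choose a prime filtration $0=N_0\subset\cdots\subset N_s=A$. Thus $N_j=N_{j-1}+A\pi_j$, where $\pi_j$ is homogeneous and $P_j=N_{j-1}:\pi_j$ is prime. Put $C^j=A/P_j$.

Suppose that $P=P_j$ has $\dim A/P=d$. Then $P$ is minimal, it does not contain $m_R$, and $\pi_j\neq0$ in $B_P$. Let $\fQ_j\subset B$ be the contraction of the radical of $0:_{B_P}\pi_j$. It is an intersection of homogeneous primes lying over $P$. So $C^j\subset B/\fQ_j$ is a pair without $m_R$-torsion. There are an integer $\nu$ and a homogeneous $\delta\in A\setminus P$ with
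\begin{equation}\label{kill}
\delta\,\fQ_j^\nu\,\pi_j=0.
\end{equation}
We also have
\begin{equation}\label{colon}
N_{j-1}B:_B\pi_j\subset\fQ_j.
\end{equation}
Indeed, in the flat case the left side localizes to the nilpotent ideal $PB_P$. In the principal case $N_{j-1}A_P=\pi_jPA_P$, so it localizes to $PB_P+(0:_{B_P}\pi_j)$.

Choose $x$ general for $A\subset B$ and for all the pairs $C^j\subset B/\fQ_j$, and outside every $P_j$ that does not contain $m_R$. The ideals $(N_j)_x$ filter $A_x$. The nonzero quotients are the modules $C^j_x\pi_j$ with $m_R\not\subset P_j$. For such $j$, let $G^j\subset C^j_x$ consist of the classes of those $a\in A_x$ with $a\pi_j\in B+(N_{j-1})_x$. Define $\Gamma^j\subset G^j$ in the same way, with $A$ in place of $B$. Since $A'=B\cap A_x$, the modules $G^j\pi_j$ and $\Gamma^j\pi_j$ are the quotients of the induced filtrations of $A'$ and $A$.

Up to a shift, $\Gamma^j/C^j$ is a quotient of $H^0_{(x)}(A/N_j)=H^0_{m_R}(A/N_j)$. It is thus a finite $C^j$-module killed by a power of $m_R$, and its dimension is less than $d$. Together with (\ref{lin}), this shows that $G^j$ is tame and that
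$$\Lambda(n)=\sum_j\Lambda_{G^j}(n-\deg\pi_j)+O(n^{d-1}).$$
By Lemma \ref{tame}(a), only the $j$ with $\dim C^j=d$ matter. Fix one, and let $\mathcal G=(B/\fQ_j)\cap C^j_x$. This is a ring, and it is tame by (\ref{lin}) for the pair $C^j\subset B/\fQ_j$. We show that $\Lambda_{G^j}(n)/n^d\to v(\mathcal G)$.

Choose $\alpha$ with $x^\alpha(B\cap N_jB_x)\subset N_jB$. If $a\in A_x$ and $a\pi_j\in B+(N_{j-1})_x$, then $x^\alpha a\pi_j\in B\pi_j+N_{j-1}B_x$. By (\ref{colon}), $x^\alpha a\in B+(\fQ_j)_x$. Thus $x^\alpha G^j\subset\mathcal G$, and Lemma \ref{tame}(b) bounds the limsup by $v(\mathcal G)$.

Conversely, let $H\subset\mathcal G$ be a finitely generated graded $C^j$-subalgebra. Lift its generators to elements $a_i\in A_x$. For some $\beta$, all $a_i$ lie in $B+x^{-\beta}\fQ_j$. So $A[a_1,a_2,\ldots]\subset\sum_{i\geq0}x^{-\beta i}\fQ_j^i$. By (\ref{kill}), $x^{\beta\nu}\delta\pi_j$ multiplies this ring into $B$. Hence $x^{\beta\nu}\delta H\subset G^j$, and the liminf is at least $v(H)$. Lemma \ref{tame}(c) finishes the proof.
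\end{proof}

\begin{theorem}\label{main}
Let $A\subset B$ be a pair over a Noetherian local ring $R$, and put $\hat A=A\otimes_R\hat R$ and $d=\dim B$. Assume one of the following:
\begin{itemize}
\item[(i)] $R/m_R$ has characteristic zero;
\item[(ii)] $B_P$ is flat over $A_P$ for every prime $P$ of $A$ with $\dim A/P=d$;
\item[(iii)] $P\hat A_P$ is principal for every prime $P$ of $\hat A$ with $\dim\hat A/P=d$.
\end{itemize}
Then
$$\varepsilon(A\mid B)=\lim_{n\to\infty}\frac{(d-1)!}{n^{d-1}}\,l_R\left(H^0_{m_R}(B_n/A_n)\right),$$
and this limit is finite.
\end{theorem}
\begin{proof}
Tensoring with $\hat R$ changes neither $\lambda$ nor the dimensions. It preserves (ii), because a prime of $\hat A$ of dimension $d$ contracts to a prime of $A$ of dimension $d$, and flatness is stable under base change. So we may assume that $R$ is complete.

Put $H=H^0_{m_R}(B)$, $\bar B=B/H$ and $\bar A=A/(A\cap H)$. The kernel $H_n/(A\cap H)_n$ of $B_n/A_n\to\bar B_n/\bar A_n$ has finite length. Hence
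$$\lambda(n)=l_R(H_n)-l_R\big((A\cap H)_n\big)+l_R\big(H^0_{m_R}(\bar B_n/\bar A_n)\big).$$
The first term is eventually a polynomial of degree at most $d-1$. So is the second, which is a Hilbert function bounded by the first. If $\bar B=0$ we are done.

Otherwise $\bar A\subset\bar B$ is a pair over $R/H_0$ without $m_R$-torsion, and $\dim\bar A\leq\dim\bar B\leq d$. A prime of $\bar A$ of dimension $d$ does not contain $m_R$, so $H$ vanishes there. Thus Proposition \ref{charzero} or Proposition \ref{flat} applies to this pair. Lemmas \ref{mono} and \ref{tauber} give the conclusion.
\end{proof}

\section{A counterexample in positive characteristic}
\begin{theorem}\label{counter}
Let $p$ be a prime.
\begin{itemize}
\item[(a)] There is a pair over $V=\mathbb F_p[t]_{(t)}$ with $\dim B=3$ such that
$$\lambda(n)=\tfrac56n^2+\tfrac13(n-q)(2q-n)+O(n)$$
uniformly for all powers $q$ of $p$ and all $q<n\leq2q$. In particular, both $5/3$ and $7/4$ are limit points of $2\lambda(n)/n^2$.
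\item[(b)] Over every Noetherian local ring $R$ with $\dim R/pR\geq1$ there is a pair for which $\varepsilon(A\mid B)$ is not a limit.
\end{itemize}
\end{theorem}
\begin{proof}
(a) Let $X,Y,\eta$ have degree one, with $\eta^2=0$. Put $f_1=X$, $f_2=Y$, $f_3=X+Y$ and
$$C=V[tX,tY]\subset C^i=V[tX,tY,f_i]\subset V[X,Y]\qquad(i=1,2,3).$$
Define $B_0=V$ and
$$B_n=\prod_{i=1}^3\left(C^i_n\oplus C^i_{n-1}\eta\right)\qquad(n\geq1).$$
Then $B$ is standard graded. It has dimension $3$, since $\prod_iC^i[\eta]$ is finite over it. Let $A$ be generated by the diagonal copy of $C$ and the elements $(\eta,0,-\eta)$ and $(0,\eta,-\eta)$. Thus $A\cong C[u,v]/(u,v)^2$, and for $n\geq1$,
\begin{align*}
A_n&=C_n\oplus\Big\{(s_i)\in(C_{n-1})^{\oplus3}\ \Big|\ \sum s_i=0\Big\}\eta,\\
A_n:_{B_n}t^\infty&=\Big(\bigcap_iC^i_n\Big)\oplus\Big\{(s_i)\in\prod_iC^i_{n-1}\ \Big|\ \sum s_i=0\Big\}\eta.
\end{align*}
Write $(f)_n$ for the part of degree $n$ of the ideal $(f)\subset\mathbb F_p[X,Y]$. As a vector space, $C^i_n/C_n=\bigoplus_{a=1}^nt^{n-a}(f_i^a)_n$. With $r_+=\max(r,0)$, it follows that
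\begin{equation}\label{count}
\lambda(n)=\sum_{a=1}^n(n-3a+1)_++\sum_{a=1}^{n-1}z_a(n-1),
\end{equation}
where $z_a(n)$ is the dimension of the kernel of the sum map $\bigoplus_i(f_i^a)_n\to\mathbb F_p[X,Y]_n$.

On $\mathbb P^1$, let $\mathcal Z_a$ be the kernel of $(f_1^a,f_2^a,f_3^a)\colon\mathcal O(-a)^3\to\mathcal O$. It is a bundle of rank $2$ and degree $-3a$, and $z_a(n)=h^0(\mathcal Z_a(n))$. Suppose that $q\leq n<2q$. We use the relation $f_1^q+f_2^q=f_3^q$.

If $a\leq q$, the syzygy $(f_1^{q-a},f_2^{q-a},-f_3^{q-a})$ vanishes nowhere and gives
$$0\to\mathcal O(-q)\to\mathcal Z_a\to\mathcal O(q-3a)\to0.$$
As $H^1(\mathcal O(n-q))=0$, we get $z_a(n)=(n-q+1)+(n+q-3a+1)_+$.

If $a>q$, the syzygy $((f_2f_3)^{a-q},(f_1f_3)^{a-q},-(f_1f_2)^{a-q})$ vanishes nowhere and gives
$$0\to\mathcal O(2q-3a)\to\mathcal Z_a\to\mathcal O(-2q)\to0.$$
As $H^0(\mathcal O(n-2q))=0$, we get $z_a(n)=(n+2q-3a+1)_+$. Summing over both ranges,
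$$\sum_{a=1}^nz_a(n)=q(n-q)+\frac{(n+q)^2}6+\frac{(n-q)^2}6+O(n)=\frac23n^2+\frac13(n-q)(2q-n)+O(n).$$
The first sum in (\ref{count}) is $n^2/6+O(n)$, and the formula for $\lambda$ follows. The two limit points come from $n=2q$ and $n=\lceil4q/3\rceil$.

(b) Choose a quotient $\bar R$ of $R/pR$ that is a one-dimensional domain. Sending $t$ to a nonzero element of its maximal ideal makes $\bar R$ flat over $V$. Tensoring the pair of (a) with $\bar R$ multiplies $\lambda$ by $l_R(\bar R/t\bar R)$.

Next adjoin $r\geq\dim R$ variables of degree one to both algebras. Each variable replaces the length function $f(n)$ by $\sum_{i\leq n}f(i)$. Finally replace the degree zero part $\bar R$ of both algebras by $R$. The result is a pair over $R$ of dimension $\max(\dim R,r+3)=r+3$. If its length function divided by $n^{r+2}$ converged, then Lemma \ref{mono} and $r$ applications of Lemma \ref{tauber} would show that $\lambda(n)/n^2$ converges. This contradicts (a).
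\end{proof}

\section{Applications}
The first statement of Corollary \ref{red} strengthens the main theorem of \cite{D1}. The second recovers \cite[Theorem 1.1]{C3}.

\begin{corollary}\label{red}
Over any Noetherian local ring $R$, the multiplicity $\varepsilon(A\mid B)$ is a limit whenever $A$ is reduced. It is also a limit for the pair $R[It]\subset R[t]$, where $I$ is any ideal of $R$.
\end{corollary}
\begin{proof}
We check (ii) of Theorem \ref{main}. A prime $P$ with $\dim A/P=\dim B$ is minimal, so in the first case $A_P$ is a field. In the second case $P\cap R$ cannot contain $I$, since otherwise $A/P$ would be a quotient of $R$. So $A_P=B_P$.
\end{proof}

\begin{corollary}\label{class}
Let $R$ be a Noetherian local ring. Exclude the case in which $\dim R=1$ and some prime number is a parameter of $R$. Then $\varepsilon(A\mid B)$ is a limit for every pair over $R$ if and only if $\dim R=0$ or $R/m_R$ has characteristic zero.
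\end{corollary}
\begin{proof}
If $\dim R=0$, then $\lambda$ is a difference of Hilbert functions. In residue characteristic zero, use Theorem \ref{main}. In the remaining cases $\dim R/pR\geq1$, where $p$ is the residue characteristic, and Theorem \ref{counter} applies.
\end{proof}

Since Theorem \ref{main}(i) allows nilpotents, it also applies to modules and to arbitrary gradings. Compare \cite{D2} for reduced algebras.

\begin{corollary}
Let $R$ be a Noetherian local ring of residue characteristic zero. Let $A\subset B$ be finitely generated $\mathbb N$-graded $R$-algebras with $A_0=B_0=R$ and $d=\dim B\geq1$. Let $N$ be a finite graded $B$-module and $M\subset N$ a finite graded $A$-submodule. Then there is $v\geq1$ such that, for every $i$,
$$\lim_{n\to\infty}\frac{l_R\left(H^0_{m_R}(N_{vn+i}/M_{vn+i})\right)}{n^{d-1}}$$
exists and is finite. If $A$ and $B$ are standard graded, one may take $v=1$.
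\end{corollary}
\begin{proof}
Choose $v$ so that the $v$th Veronese subrings of $A$ and $B$ are standard graded. Passing to these subrings and to the modules $\bigoplus_nM_{vn+i}\subset\bigoplus_nN_{vn+i}$, we may assume $v=1$. After truncating and shifting, $M$ and $N$ are both generated in degree one. The trivial extensions $A\ltimes M\subset B\ltimes N$ then form a pair of dimension $d$, whose length function is
$$\lambda(n)+l_R\left(H^0_{m_R}(N_n/M_n)\right).$$
Apply Theorem \ref{main}(i) to this pair and to $A\subset B$, and subtract.
\end{proof}

\end{document}
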